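\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title[Cubic twists of rank three]{Cubic twists of rank three and Thue equations with many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every integral binary cubic form $F$ of non-zero discriminant has infinitely many cubic twists $F(x,y)=dz^3$ with a rational point and Mordell--Weil rank at least three. The twists are the values of an explicit covariant of degree 30. The points come from an elliptic K3 surface which is both a double cover of a rational elliptic surface and a fiberwise quotient of a family of plane cubics. It follows that $F(x,y)=m$ has at least $c(\log m)^{3/5}$ integer solutions for infinitely many $m$. This improves the exponent $1/2$ obtained by Stewart in \cite{Stewart}.
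\end{abstract}
\maketitle

In \cite{Mahler}, Mahler proved that a cubic Thue equation can have many solutions, whatever the cubic form. Let $F$ be a binary cubic form with integer coefficients and non-zero discriminant, and let $N_F(m)$ be the number of pairs $(x,y)\in\Z^2$ with $F(x,y)=m$. Refining work of Chowla \cite{Chowla}, Mahler showed that, for some $c>0$ depending on $F$,
\begin{equation}
\label{eqn:bound}
 N_F(m)\ \ge\ c\,(\log m)^{\vartheta}\quad\text{for infinitely many positive integers $m$,}
\end{equation}
with $\vartheta=1/4$. Silverman \cite{Silverman83} raised the exponent to $1/3$. He proved that one may take $\vartheta=\rho/(\rho+2)$ as soon as one of the plane cubics
\begin{equation}
 \mathcal{C}_d:\quad F(x,y)=d\,z^3\,,\qquad d\in\Q^\times,
\end{equation}
has a rational point and Mordell--Weil rank $\rho$. In 2008, Stewart \cite{Stewart} constructed twists of rank at least two for every $F$, and so reached $\vartheta=1/2$. Larger exponents are known for special forms, such as $x^3+y^3$, for which a twist of large rank has been found; see \cite{Anand,ElkiesRogers,Stewart} and the survey \cite[Sec.~3]{EGS}. For an arbitrary form, Stewart's exponent is the best that we know of in the literature, and it has been open whether a twist of rank three always exists.

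We answer this question in the affirmative. The twists are described by the classical covariants. For $F=Ax^3+Bx^2y+Cxy^2+Dy^3$, write
\begin{equation}
\label{eqn:covariants}
\begin{split}
 \Delta&=B^2C^2-4AC^3-4B^3D-27A^2D^2+18ABCD\,,\\
 H&=(B^2-3AC)\,x^2+(BC-9AD)\,xy+(C^2-3BD)\,y^2\,,\\
 G&=F_yH_x-F_xH_y\,,
\end{split}
\end{equation}
where subscripts denote partial derivatives. From these we build the binary form of degree 30
\begin{equation}
\label{eqn:M}
 M=F\,G\,\big(\Delta F^2G^2-24^2H^6\big)\big(27\Delta F^2G^2+140^2H^6\big)\,.
\end{equation}
Our result is the following.

\begin{theorem}
\label{thm:main}
Let $F\in\Z[x,y]$ be a cubic form with $\Delta\neq0$. There are constants $c,T_0>0$, depending on $F$, with the properties below.
\begin{enumerate}
\item For all but finitely many $[r:s]\in\PP^1(\Q)$, the number $d=M(r,s)$ is non-zero, and $\mathcal{C}_d$ has a rational point and rank at least three over $\Q$.
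\item For $T\ge T_0$, there are at least $c\,T^{1/15}/(\log T)^2$ cube-free positive integers $d\le T$ such that $\mathcal{C}_d$ has a rational point and rank at least three over $\Q$.
\item There are infinitely many positive integers $m$ with
\[
 N_F(m)\ \ge\ c\,(\log m)^{3/5}.
\]
\end{enumerate}
\end{theorem}

The theorem is unconditional, and $F$ may be reducible or irreducible, with discriminant of either sign. As in the earlier work, the solutions counted by $N_F(m)$ need not be coprime. Applications to elliptic curves of $j$-invariant zero and to cubic fields are given in Corollaries~\ref{cor:Mordell} and~\ref{cor:index}.

The general plan is that of Stewart and Top \cite{StewartTop} and of Stewart \cite{Stewart}: one finds points over a rational function field, proves their independence by means of differentials, and specializes. The step from ranks to integer solutions is Silverman's \cite{Silverman83}. The new ingredient is the surface that carries the three points.

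In Section~\ref{sec:forms} we move an arbitrary cubic form into a fixed one-parameter family, and we recall the isogeny from the associated plane cubic to a Weierstrass model. In Section~\ref{sec:surfaces} we construct a pencil of elliptic K3 surfaces with three independent sections. Two of the sections are pulled back from a rational elliptic surface, and the third is the image of a point on the plane cubic. For a suitable member of the pencil we then obtain three sections over $\Q$; see Theorem~\ref{thm:generic}. Section~\ref{sec:Thue} contains the proof of Theorem~\ref{thm:main}.

\section{Binary cubic forms and their twists}
\label{sec:forms}

Throughout this section $F$ is a cubic form with integer coefficients and $\Delta\neq0$. Under a linear substitution of determinant $\delta$, the expressions $H$, $G$, $\Delta$ in Equation~\eqref{eqn:covariants} transform covariantly, with the factors $\delta^2$, $\delta^3$, $\delta^6$, respectively. They satisfy the classical syzygy \cite[Ch.~24]{Mordell}
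\begin{equation}
\label{eqn:syzygy}
 4H^3=G^2+27\Delta F^2\,.
\end{equation}

\subsection{A one-parameter normal form}
We use the familiar form that governs the trisection of an angle,
\begin{equation}
 f_t(x,y)=x^3-3xy^2-2t\,y^3\,,
\end{equation}
whose discriminant is $-108(t^2-1)$. It is related to $F$ through the rational function
\begin{equation}
\label{eqn:tau}
 \tau=1-\frac{G^2}{2H^3}\,.
\end{equation}
By Equation~\eqref{eqn:syzygy} we have $\tau+1=27\Delta F^2/(2H^3)$, and therefore
\begin{equation}
\label{eqn:tau2}
 \tau^2-1=-\frac{27\Delta F^2G^2}{4H^6}\,.
\end{equation}

\begin{lemma}
\label{lem:normal}
Let $(r,s)\in\Q^2$ be such that the values $F_0,G_0,H_0$ of $F,G,H$ at $(r,s)$ are non-zero, and set $\tau_0=\tau(r,s)$. There is a $\gamma\in\operatorname{GL}_2(\Q)$ with
\[
 F\circ\gamma=\frac{F_0}{G_0^2}\,f_{\tau_0}\,.
\]
\end{lemma}
\begin{proof}
Put $g(x,y)=x^3-3H_0xy^2+G_0y^3$. We claim that
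\begin{equation}
\label{eqn:sub1}
 F\big(rx-F_y(r,s)\,y,\ sx+F_x(r,s)\,y\big)=F_0\,g(x,y)\,.
\end{equation}
The vector $(-F_y,F_x)$ and the forms $G,H$ are covariant under $\operatorname{SL}_2(\Q)$, so it suffices to treat $(r,s)=(1,0)$. In that case the claim is the identity
\[
 F(x-By,\,3Ay)=A\Big(x^3-3(B^2-3AC)\,xy^2+(2B^3-9ABC+27A^2D)\,y^3\Big)\,.
\]
Next, using $2\tau_0H_0^3=2H_0^3-G_0^2$, we find
\begin{equation}
\label{eqn:sub2}
 f_{\tau_0}\big(G_0y-H_0x,\ H_0x\big)=G_0^2x^3-3G_0^2H_0\,xy^2+G_0^3y^3=G_0^2\,g(x,y)\,.
\end{equation}
The substitutions in Equations~\eqref{eqn:sub1} and~\eqref{eqn:sub2} have determinants $3F_0$ and $-G_0H_0$. Hence we may take for $\gamma$ the first one composed with the inverse of the second.
\end{proof}

\subsection{The covariant of degree 30}
The form $M$ corresponds, under Lemma~\ref{lem:normal}, to the polynomial
\begin{equation}
\label{eqn:n0}
 n_0(t)=(t^2-4901)(t^2+3887)\,.
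\end{equation}
The origin of this polynomial will be explained in Section~\ref{ssec:descent}.

\begin{lemma}
\label{lem:M}
The map $\tau\colon\PP^1\to\PP^1$ has degree six, and
\begin{equation}
\label{eqn:Mn}
 \frac{F}{G^2}\cdot 2\,n_0(\tau)=M\cdot\Big(\frac{3}{2GH^4}\Big)^3\,.
\end{equation}
The form $M$ has $30$ distinct zeros in $\PP^1(\mathbb{C})$.
\end{lemma}
\begin{proof}
Equation~\eqref{eqn:tau2} gives
\[
 \tau^2-4901=-\frac{27\Delta F^2G^2+140^2H^6}{4H^6}\,,\qquad
 \tau^2+3887=-\frac{27\,(\Delta F^2G^2-24^2H^6)}{4H^6}\,.
\]
Multiplying these expressions yields Equation~\eqref{eqn:Mn}. For the other statements we may make a complex linear substitution and assume $F=x^3+y^3$. Then $H=-9xy$ and $G=27(x^3-y^3)$, so that
\[
 \tau=\tfrac12\big(\xi^3+\xi^{-3}\big)\,,\qquad \xi=x/y\,.
\]
This map has degree six and is branched only over $1,-1,\infty$. The four distinct roots of $n_0$ therefore have 24 distinct preimages, and these are zeros of $M$. The remaining six zeros are those of $FG=27(x^6-y^6)$, which lie over $\pm1$.
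\end{proof}

\subsection{An isogeny}
Up to constant factors, the covariants of $f_t$ are
\begin{equation}
\label{eqn:hg}
 h_t=x^2+2t\,xy+y^2\,,\qquad g_t=t\,x^3+3x^2y+3t\,xy^2+(2t^2-1)\,y^3\,,
\end{equation}
and the syzygy takes the shape
\begin{equation}
\label{eqn:syzygy2}
 g_t^2=h_t^3+(t^2-1)\,f_t^2\,.
\end{equation}
It has the following standard consequence.

\begin{lemma}
\label{lem:isogeny}
Let $K$ be a field of characteristic zero, and let $t,n\in K$ satisfy $(t^2-1)\,n\neq0$. Consider the smooth curves of genus one
\begin{equation}
\label{eqn:DE}
 \mathcal{D}_{t,n}:\quad f_t(x,y)=2n\,z^3\,,\qquad\qquad
 \mathcal{E}_{t,n}:\quad Y^2=X^3+4(t^2-1)\,n^2\,.
\end{equation}
Then
\[
 \pi:\quad [x:y:z]\ \mapsto\ \Big(\frac{h_t(x,y)}{z^2},\ \frac{g_t(x,y)}{z^3}\Big)
\]
defines a non-constant morphism $\mathcal{D}_{t,n}\to\mathcal{E}_{t,n}$ over $K$. If $\mathcal{D}_{t,n}$ has a $K$-rational point, then it is isogenous to $\mathcal{E}_{t,n}$ over $K$.
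\end{lemma}
\begin{proof}
By Equation~\eqref{eqn:syzygy2} the image lies on $\mathcal{E}_{t,n}$. If $\pi$ were constant, the irreducible cubic $\mathcal{D}_{t,n}$ would be contained in a conic $h_t=\lambda z^2$, which is impossible. Taking a $K$-rational point as origin and composing $\pi$ with a translation, we obtain an isogeny.
\end{proof}

\section{Elliptic K3 surfaces with three sections}
\label{sec:surfaces}

We now look for a polynomial $n(t)$ such that $\mathcal{D}_{t,n(t)}$ has a point over $\Q(t)$ and $\mathcal{E}_{t,n(t)}$ has rank at least three over $\Q(t)$. We first work over a field $k$ of characteristic zero containing a primitive cube root of unity $\zeta$. Let $a,b\in k$ satisfy
\begin{equation}
\label{eqn:ab}
 a^2+b^2=-2\,,\qquad u:=\frac{a^2-b^2}{4}\ \notin\ \Big\{0,\,\pm\tfrac12,\,\pm1,\,\pm\tfrac32\Big\}\,.
\end{equation}
Thus $a^2=2u-1$ and $b^2=-2u-1$. We set
\begin{equation}
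 \alpha=(u+1)\,a\,,\qquad\beta=(u-1)\,b\,,\qquad\kappa_\pm=\frac{a\pm b}{2}\,.
\end{equation}
All four numbers are non-zero, by Equation~\eqref{eqn:ab} and the relation $\kappa_+\kappa_-=u$.

\begin{lemma}
\label{lem:parameters}
These parameters satisfy
\[
 \alpha^2=2u^3+3u^2-1\,,\qquad\beta^2=-2u^3+3u^2-1\,,\qquad 2\kappa_\pm^3=-(\alpha\mp\beta)\,.
\]
\end{lemma}
\begin{proof}
The first two formulas are the expansions of $(u+1)^2(2u-1)$ and $-(u-1)^2(2u+1)$. The third follows from
\[
 (a\pm b)^3=a\,(a^2+3b^2)\pm b\,(3a^2+b^2)=-4(u+1)\,a\pm4(u-1)\,b\,.\qedhere
\]
\end{proof}

\subsection{A rational elliptic surface}
Consider the Weierstrass model over the $\sigma$-line
\begin{equation}
\label{eqn:R}
 \mathcal{R}:\quad Y^2=X^3+4\sigma\,q(\sigma)^2\,,\qquad q(\sigma)=(\sigma-\alpha^2)(\sigma-\beta^2)\,.
\end{equation}
It defines a rational elliptic surface, with fibers of Kodaira type $II$ over $0,\infty$ and of type $IV$ over $\alpha^2,\beta^2$.

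\begin{lemma}
\label{lem:P}
The surface $\mathcal{R}$ has the two sections
\begin{equation}
\label{eqn:P}
 P_\pm=\left(\frac{q(\sigma)}{\kappa_\pm^2},\ \frac{(\sigma\mp\alpha\beta)\,q(\sigma)}{\kappa_\pm^3}\right).
\end{equation}
\end{lemma}
\begin{proof}
After division by $q^2/\kappa_\pm^6$, the equation to be checked is $(\sigma\mp\alpha\beta)^2=q+4\kappa_\pm^6\sigma$. It holds because $4\kappa_\pm^6=(\alpha\mp\beta)^2$ by Lemma~\ref{lem:parameters}.
\end{proof}

\subsection{A quadratic base change}
We pull $\mathcal{R}$ back along the double cover $\sigma=t^2-1$. By Lemma~\ref{lem:parameters},
\begin{equation}
\label{eqn:n}
 n(t):=q(t^2-1)=(t^2-3u^2)^2-4u^6\,,
\end{equation}
and the resulting Weierstrass model is
\begin{equation}
\label{eqn:X}
 \mathcal{X}:\quad Y^2=X^3+4(t^2-1)\,n(t)^2\,.
\end{equation}
Its generic fiber is the curve $\mathcal{E}_{t,n(t)}$ of Equation~\eqref{eqn:DE}. We keep the notation $P_\pm$ for the pulled-back sections.

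\begin{lemma}
\label{lem:K3}
Equation~\eqref{eqn:X} defines an elliptic K3 surface with singular fibers $2\,II+5\,IV$. In particular, the fibration is not a product over $\overline{k}$.
\end{lemma}
\begin{proof}
The roots of $n$ are given by $t^2=u^2(3\pm2u)$. By Equation~\eqref{eqn:ab} there are four of them, and they differ from $0$ and $\pm1$. Viewed as a form of degree twelve, $4(t^2-1)\,n^2$ thus has simple zeros at $\pm1$ and double zeros at $\infty$ and at the roots of $n$. This gives the stated fibers, whose Euler numbers add up to $24$.
\end{proof}

The point of this particular base change is that the plane cubic covering $\mathcal{X}$ has a section as well.

\begin{proposition}
\label{prop:Q}
The curve $\mathcal{D}_{t,n(t)}$ contains the point
\begin{equation}
\label{eqn:S}
 S=\big[\,2u^2t\ :\ t^2-3u^2\ :\ -t\,\big]\,.
\end{equation}
Its image $Q=\pi(S)$ is a section of $\mathcal{X}$ whose $X$-coordinate is an even function of $t$ with a pole at $t=0$, and whose $Y$-coordinate is an odd function of $t$.
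\end{proposition}
\begin{proof}
For $x=2u^2t$ and $y=t^2-3u^2$ we have $3x+2ty=2t^3$. Hence
\[
 f_t(x,y)=x^3-(3x+2ty)\,y^2=8u^6t^3-2t^3(t^2-3u^2)^2=2\,n(t)\,(-t)^3\,.
\]
Since $x$ is odd and $y$ is even in $t$, Equation~\eqref{eqn:hg} shows that $h_t(x,y)$ and $g_t(x,y)$ are both even. The parity statements now follow from $Q=(h_t/t^2,\,-g_t/t^3)$. Finally, $h_t(x,y)$ takes the value $9u^4\neq0$ at $t=0$.
\end{proof}

\subsection{Independence of the sections}
We apply the method of Stewart and Top \cite{StewartTop}. Let $\Gamma$ be the smooth projective model of the curve
\begin{equation}
 w^6=4(t^2-1)\,n(t)^2\,.
\end{equation}
It is geometrically irreducible, since the right-hand side has a simple zero. A section $P=(X,Y)$ of $\mathcal{X}$ determines a morphism
\[
 \varphi_P=\Big(\frac{X}{w^2},\ \frac{Y}{w^3}\Big):\quad\Gamma\ \longrightarrow\ \mathcal{E}_0
\]
to the elliptic curve $\mathcal{E}_0: y^2=x^3+1$, and the assignment $P\mapsto\varphi_P$ is a group homomorphism. We put
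\begin{equation}
\label{eqn:eta}
 \eta(P)=\varphi_P^*\Big(\frac{dx}{y}\Big)=\frac{w}{Y}\Big(dX-2X\,\frac{dw}{w}\Big)\,.
\end{equation}
As $dx/y$ is invariant under translations, $\eta$ is additive. For the automorphism $[\zeta]\colon(X,Y)\mapsto(\zeta X,Y)$ we have $\eta([\zeta]P)=\zeta\,\eta(P)$.

\begin{proposition}
\label{prop:independent}
The differentials $\eta(P_+)$, $\eta(P_-)$, $\eta(Q)$ are linearly independent over $k$.
\end{proposition}
\begin{proof}
From $w^6=4\sigma q^2$ we get $6\,dw/w=d\sigma/\sigma+2\,dq/q$. Consequently,
\[
 dq-2q\,\frac{dw}{w}=\frac{\sigma\,dq-q\,d\sigma}{3\sigma}=\frac{\sigma^2-\alpha^2\beta^2}{3\sigma}\,d\sigma\,.
\]
Inserting Equation~\eqref{eqn:P} into Equation~\eqref{eqn:eta} gives
\[
 \eta(P_\pm)=\kappa_\pm\,(\sigma\pm\alpha\beta)\,\frac{w\,d\sigma}{3\sigma q}\,.
\]
These two differentials are independent because $\alpha\beta\neq0$. Both are invariant under the involution $\imath\colon(t,w)\mapsto(-t,w)$ of $\Gamma$.

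By Proposition~\ref{prop:Q} we have $\varphi_Q\circ\imath=-\varphi_Q$, so $\eta(Q)$ is anti-invariant under $\imath$. It remains to see that $\eta(Q)\neq0$. The function $w$ is finite and non-zero at the points over $t=0$, whereas the $X$-coordinate of $Q$ has a pole there. So $\varphi_Q$ is not constant, and in characteristic zero this implies $\eta(Q)\neq0$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:independent}, the sections $P_+,P_-,Q$ generate a free $\Z[\zeta]$-module of rank three. The Shioda--Tate formula and Lemma~\ref{lem:K3} then show that $\mathcal{X}$ has Picard rank at least $2+10+6=18$.
\end{remark}

\subsection{Descent to the rational numbers}
\label{ssec:descent}
The conic $a^2+b^2=-2$ has no real points, so $a$ and $b$ cannot both be rational. Because of the complex multiplication $[\zeta]$, it is enough to make $P_+$ and $P_-$ conjugate over $\Q(\zeta)$. We take $k=\Q(\zeta)=\Q(\sqrt{-3})$ and
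\begin{equation}
\label{eqn:choice}
 a=5\,,\qquad b=3\sqrt{-3}\,.
\end{equation}
Equation~\eqref{eqn:ab} holds, with
\[
 u=13\,,\qquad\alpha=70\,,\qquad\beta=36\sqrt{-3}\,,\qquad\kappa_\pm=\tfrac12\big(5\pm3\sqrt{-3}\big)\,.
\]
The polynomial in Equation~\eqref{eqn:n} becomes $(t^2-507)^2-4394^2$, which is the polynomial $n_0(t)$ of Equation~\eqref{eqn:n0}.

\begin{theorem}
\label{thm:generic}
The plane cubic
\[
 x^3-3xy^2-2t\,y^3=2\,(t^2-4901)(t^2+3887)\,z^3
\]
contains the point $[338\,t:t^2-507:-t]$, and the elliptic curve $\mathcal{E}_{t,n_0(t)}$ has rank at least three over $\Q(t)$.
\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{prop:Q} for $u=13$. It also shows that $Q$ is defined over $\Q(t)$. The non-trivial automorphism of $k$ fixes $\alpha$, changes the sign of $\beta$, and exchanges $\kappa_+$ with $\kappa_-$. Thus it exchanges $P_+$ with $P_-$, and $[\zeta]$ with $[\zeta^2]$. It follows that the three points
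\[
 Q\,,\qquad P_++P_-\,,\qquad[\zeta]P_++[\zeta^2]P_-
\]
are defined over $\Q(t)$. Suppose that they satisfy a linear relation with integer coefficients $l_1,l_2,l_3$. Applying $\eta$, we obtain
\[
 l_1\,\eta(Q)+(l_2+l_3\zeta)\,\eta(P_+)+(l_2+l_3\zeta^2)\,\eta(P_-)=0\,.
\]
Proposition~\ref{prop:independent} forces $l_1=0$ and $l_2+l_3\zeta=0$, whence $l_2=l_3=0$.
\end{proof}

\section{Thue equations with many solutions}
\label{sec:Thue}

We return to a cubic form $F\in\Z[x,y]$ with $\Delta\neq0$. Propositions~\ref{prop:twists}, \ref{prop:count} and~\ref{prop:Thue} below establish the three parts of Theorem~\ref{thm:main}.

\subsection{Specialization}
We use Silverman's specialization theorem \cite[Thm.~III.11.4]{Silverman94} in the following form. Suppose that an elliptic surface with section over $\PP^1_\Q$ is not birational to a product over $\PP^1_{\overline{\Q}}$. Then its group of sections injects into the fiber over $t_0$, for all but finitely many $t_0\in\PP^1(\Q)$.

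\begin{proposition}
\label{prop:twists}
For all but finitely many $[r:s]\in\PP^1(\Q)$, the number $d=M(r,s)$ is non-zero, and $\mathcal{C}_d$ has a rational point and rank at least three.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:K3}, the specialization theorem applies to $\mathcal{E}_{t,n_0(t)}$. Combining it with Theorem~\ref{thm:generic} and Lemma~\ref{lem:isogeny}, we find a finite set $\Sigma\subset\Q$ such that, for every $t_0\in\Q\setminus\Sigma$, the cubic $\mathcal{D}_{t_0,n_0(t_0)}$ is smooth, has a rational point, and has rank at least three.

Since $\tau$ is not constant, all but finitely many $[r:s]$ satisfy $H(r,s)\,M(r,s)\neq0$ and $\tau_0=\tau(r,s)\notin\Sigma$. For such a point, Lemma~\ref{lem:normal} identifies $\mathcal{D}_{\tau_0,n_0(\tau_0)}$ over $\Q$ with $\mathcal{C}_{d'}$, where
\[
 d'=\frac{F_0}{G_0^2}\cdot2\,n_0(\tau_0)\,.
\]
By Equation~\eqref{eqn:Mn}, the ratio $d'/M(r,s)$ is the cube of a non-zero rational number. Rescaling $z$ therefore identifies $\mathcal{C}_{d'}$ with $\mathcal{C}_d$.
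\end{proof}

\subsection{The number of twists}
We need the following case of a result of Stewart and Top \cite[Thm.~2]{StewartTop}. Let $\Phi\in\Z[x,y]$ be a form of degree $e\ge2$ without repeated factors. Then there is a $c>0$ such that, for all large $T$, at least $c\,T^{2/e}/(\log T)^2$ cube-free integers $d$ with $0<|d|\le T$ satisfy $\Phi(r,s)=d\,v^3$ for some integers $r,s,v$ with $v\neq0$.

\begin{proposition}
\label{prop:count}
There is a $c>0$ such that, for all large $T$, at least $c\,T^{1/15}/(\log T)^2$ cube-free positive integers $d\le T$ have the property that $\mathcal{C}_d$ has a rational point and rank at least three.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:M}, the quoted result applies to $\Phi=M$ with $e=30$. Since $e$ is divisible by three, the class of $M(r,s)$ modulo cubes depends only on $[r:s]$. The exceptions in Proposition~\ref{prop:twists} thus account for only finitely many $d$. Finally, $\mathcal{C}_{-d}\cong\mathcal{C}_d$, so restricting to positive $d$ costs at most a factor of two.
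\end{proof}

\subsection{Integer solutions}
For completeness we include Silverman's argument from \cite{Silverman83}. It requires only one of the twists from Proposition~\ref{prop:twists}.

\begin{proposition}
\label{prop:Thue}
There is a $c>0$ such that $N_F(m)\ge c\,(\log m)^{3/5}$ for infinitely many positive integers $m$.
\end{proposition}
\begin{proof}
Fix a positive integer $d$ such that $\mathcal{C}_d$ has a rational point and rank at least three. Take a rational point as origin, and choose independent points $R_1,R_2,R_3\in\mathcal{C}_d(\Q)$. By the theorem of N\'eron and Tate, the logarithmic height attached to $\mathcal{C}_d\subset\PP^2$ is the sum of a quadratic form, a linear form and a bounded function on $\mathcal{C}_d(\Q)$. Hence there is a constant $c_1$ such that, for every integer $L\ge2$, the $L^3$ distinct points
\[
 l_1R_1+l_2R_2+l_3R_3\,,\qquad1\le l_1,l_2,l_3\le L\,,
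\]
have logarithmic height at most $c_1L^2$. At most three of them lie on the line $z=0$. Write the others as $[x_i:y_i:z_i]$, with coprime integer coordinates and $z_i>0$, and put
\[
 Z=L\prod_i z_i\,,\qquad m=d\,Z^3\,.
\]
The pairs $(Zx_i/z_i,\,Zy_i/z_i)$ are distinct integer solutions of $F(x,y)=m$. Thus
\[
 N_F(m)\ \ge\ L^3-3\ \ge\ \tfrac12L^3\,,\qquad
 \log m\ \le\ \log d+3\log L+3c_1L^5\ \le\ c_2L^5\,,
\]
with $c_2$ independent of $L$. This gives $N_F(m)\ge\frac12c_2^{-3/5}(\log m)^{3/5}$. As $m\ge L^3$, infinitely many values of $m$ occur.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Two applications}
The first application concerns the cubic twists of an arbitrary elliptic curve over $\Q$ with $j$-invariant zero.

\begin{corollary}
\label{cor:Mordell}
Let $\nu$ be a non-zero integer. There is a $c>0$ such that, for all large $T$, the curve $Y^2=X^3+\nu d^2$ has rank at least three over $\Q$ for at least $c\,T^{1/15}/(\log T)^2$ cube-free positive integers $d\le T$.
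\end{corollary}
\begin{proof}
Take $F=x^2y+3\nu y^3$, so that $\Delta=-12\nu$. By Equation~\eqref{eqn:syzygy}, the formula $(X,Y)=(4H/z^2,\,4G/z^3)$ maps $\mathcal{C}_d$ to the curve
\[
 Y^2=X^3-432\,\Delta\,d^2=X^3+\nu\,(72d)^2\,.
\]
As in Lemma~\ref{lem:isogeny}, the two curves are isogenous over $\Q$ when $\mathcal{C}_d$ has a rational point. Distinct cube-free positive integers $d$ give distinct cube-free parts of $72d$, so the claim follows from Proposition~\ref{prop:count}.
\end{proof}

For the second application, recall that the index of an algebraic integer $\theta$ generating a number field $K$ is $[\mathcal{O}_K:\Z[\theta]]$. Two such integers $\theta,\theta'$ are called equivalent if $\theta'\pm\theta\in\Z$ for some choice of sign.

\begin{corollary}
\label{cor:index}
For every cubic field $K$ there is a $c>0$ such that, for infinitely many $m$, the ring $\mathcal{O}_K$ contains at least $c\,(\log m)^{3/5}$ pairwise inequivalent elements of index $m$.
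\end{corollary}
\begin{proof}
Let $1,\theta_1,\theta_2$ be an integral basis. The index of $x\theta_1+y\theta_2$ is $|I(x,y)|$, where the index form $I$ is an integral cubic form whose discriminant is that of $K$. Two distinct pairs $(x,y)$ give equivalent elements only if they are negatives of each other, and such pairs cannot both solve $I(x,y)=m$ with $m>0$. Now apply Proposition~\ref{prop:Thue} to $F=I$.
\end{proof}

\end{document}
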